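# Global stability of Alfvén waves with unequal viscosity and resistivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and stability for incompressible magnetohydrodynamics near a constant magnetic field in $\mathbb R^n$, $n\ge2$. One smallness threshold works for all viscosities $\nu$ and resistivities $\eta$ with $0\le\eta\le\nu$. For $\eta>\nu>0$ the threshold depends only on $\eta/\nu$, and some such dependence is necessary. Thresholds independent of the dissipation were previously known when $\nu$ and $\eta$ are equal or nearly equal.

## 1. Introduction

For a velocity $u$ and magnetic field $e_1+b$ on $\mathbb R^n$, consider
$$
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=\nu\Delta u+(e_1+b)\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b&=\eta\Delta b+(e_1+b)\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}b=0 .
\end{aligned}\tag{1.1}
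$$

### Previous results

The following results give global solutions with a threshold independent of the dissipation.

- Bardos, Sulem and Sulem [3] treated $\nu=\eta=0$.
- He, Xu and Yu [8] ($n=3$) and Cai and Lei [4] ($n\ge2$) treated $\nu=\eta\ge0$ in weighted Sobolev spaces. Wei and Zhang [13] replaced the weights by integrability in $x_1$, again for $\nu=\eta$.
- Wei and Zhang [12] allowed $|\nu-\eta|\le\epsilon(\nu+\eta)$, with $\epsilon$ small, in weighted Hölder spaces. To my knowledge this is the largest range previously covered.

Outside that range, the known thresholds depend on the dissipation. Jiang, Ren and Zhou [10] treat arbitrary fixed $\nu,\eta>0$ with unweighted data; see also [14] for an anisotropic model. The case $\eta=0$ with fixed $\nu>0$ is treated in [11, 15, 1, 6, 7].

### New results

Let $\Pi_\rho=\{\rho-1<x_1<\rho\}$ and
$$\|f\|_{\mathcal H^m}=\int_{\mathbb R}\|f\|_{H^m(\Pi_\rho)}\,d\rho .$$

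**Theorem 1.** *Let $n\ge2$ and let $m\ge n/2+2$ be an integer. There are $c,C>0$, depending only on $n$ and $m$, with the following property. Let*
$$\kappa\ge1,\qquad \nu\ge0,\qquad 0\le\eta\le\kappa\nu .$$
*If $u_0,b_0$ are divergence free and $\delta:=\|(u_0,b_0)\|_{\mathcal H^m}\le c\kappa^{-2n-2}$, then (1.1) has a unique solution in $C([0,\infty);H^m)$, and*
$$\sup_{t\ge0}\|(u,b)(t)\|_{H^{m-1}\cap W^{1,\infty}}\le C\kappa^{n+1}\delta .\tag{1.2}$$

By Cauchy–Schwarz, $\|f\|_{\mathcal H^m}\lesssim\|\langle x_1\rangle^\mu f\|_{H^m}$ for $\mu>1/2$. So the data of [4] are admissible, and the negative-order assumption of [4] is not needed.

Theorem 1 removes the closeness condition of [12]. With $\kappa=1$, a single threshold covers the ideal system, the viscous non-resistive system for every $\nu$, and every magnetic Prandtl number $\nu/\eta\ge1$. By rescaling time and amplitude, a background field $\mathcal Ae_1$ allows data of size $c\kappa^{-2n-2}\mathcal A$.

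By (1.2) and the $L^2$ energy estimate, two such solutions with the same data satisfy
$$\|(u,b)^{\nu,\eta}(t)-(u,b)^{\nu',\eta'}(t)\|_{L^2}\le Ce^{Ct}\big(|\nu-\nu'|+|\eta-\eta'|\big).$$
In particular, the inviscid limit of the non-resistive system holds on every bounded time interval.

The dependence on $\kappa$ cannot be removed altogether.

**Proposition 2.** *For $n=2$ and $m\ge5$, Theorem 1 becomes false if both powers of $\kappa$ are deleted.*

I do not claim that these powers are optimal, and the case $\nu=0<\eta$ is not covered. The bound (1.2) is unweighted and one derivative below the data. For $\nu=\eta$, the result of [13] allows a larger class of data and has no such loss.

### Method

When $\nu\ne\eta$, diffusion reflects each Elsässer wave $z^\pm=u\pm b$ into the other. The waves no longer separate, and their product need not be integrable in space-time.

We straighten the field lines at each time. Each dyadic block then solves a one-dimensional telegraph system, which we estimate in spaces containing both travelling fronts and diffusive tails. A nonlinear change of unknown removes the worst low–high interaction in the viscous term.

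Several ingredients are borrowed. Coordinates adapted to the field are used in [1, 11], and a splitting into direct and reflected waves appears in [12]. The change of unknown is a version of Alinhac's good unknown [2]. Frequency-dependent time intervals are used as in [9].

Implicit constants depend only on $n$ and $m$.

## 2. Function spaces in the plane

In Sections 2 and 3, functions of $(t,s)\in\mathbb R^2$ take values in a Banach space with norm $|\cdot|$, and $\|f\|_1=\iint|f|$. A product is any bounded bilinear map. Suprema and variations are essential ones. Put
$$L_\pm=\partial_t\mp\partial_s,\qquad \sigma=\tfrac34,\qquad \delta_hf=f(\cdot+h)-f\quad(h\in\mathbb R^2).$$

A *line* is a set $\Sigma=\{t+\omega s=\tau\}$ with $\omega\in\{0,1,-1\}$. Lines with $\omega=\pm1$ are the integral curves of $L_\pm$. Write $\Omega_J=\Omega_J(\Sigma)=\{\tau-J<t+\omega s<\tau\}$. Define
$$
\begin{aligned}
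\|a\|_{\mathcal M}&=\sup|a|+\sup_{\Sigma:\ \omega\ne0}\operatorname{Var}_\Sigma a,\\
\|q\|_{\mathcal F^\pm}&=\int_{\mathbb R}\Big(\sup_{t\pm s=\tau}|q|+\operatorname{Var}_{t\pm s=\tau}q\Big)d\tau,\\
\|z\|_{\mathcal T^\pm}&=\sup_{\Sigma:\ \omega\in\{0,\mp1\}}\int_\Sigma|z|\,ds .
\end{aligned}
$$
The space $\mathcal M$ is a Banach algebra, and indicators of strips are uniformly bounded in it. If $q$ is Hilbert-valued and vanishes for large negative $t$, then $\|q\|_{\mathcal F^\pm}$ is comparable to the mass of the measure $L_\pm q$. By Fubini's theorem,
$$\|q\|_{\mathcal T^\pm}\le\|q\|_{\mathcal F^\pm},\qquad \|qz\|_1\lesssim\|q\|_{\mathcal F^\pm}\|z\|_{\mathcal T^\mp}.\tag{2.1}$$

Set $[f]=\sup_h|h|^{-\sigma}\|\delta_hf\|_1$ and $\|f\|_{B(\ell)}=\|f\|_1+\ell^\sigma[f]$. For $\gamma>0$ let
$$
\begin{aligned}
\|f\|_{K_\gamma}&=\sup_\Sigma\int_{1/\gamma}^\infty(\gamma J)^{-1/2}\,\|1_{\Omega_J}f\|_{B(\sqrt{J/\gamma})}\,\frac{dJ}J,\\
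\|z\|_{R^\pm_\gamma}&=\|z\|_{\mathcal T^\pm}+\sup_h(\gamma|h|)^{-\sigma}\|\delta_hz\|_{\mathcal T^\pm}+\|L_\pm z\|_{K_\gamma}.
\end{aligned}
$$
Elements of $R_\gamma^\pm$ are required to be Hilbert-valued and to vanish for large negative $t$. The three main spaces are the following, each with the infimum norm.

- Forces: $N_\gamma=L^1+K_\gamma$.
- Velocities: $U_\gamma=\mathcal F^++\mathcal F^-+\gamma^{-1}K_\gamma$, where the last summand has norm $\gamma\|\cdot\|_{K_\gamma}$.
- Waves: $P^\pm_\gamma$ consists of finite sums $q+\sum a_lz_l$, with $a_l$ operator-valued, at cost $\|q\|_{\mathcal F^\pm}+\sum\|a_l\|_{\mathcal M}\|z_l\|_{R^\pm_\gamma}$.

All these norms are translation invariant, and $\|z\|_{\mathcal T^\pm}\le\|z\|_{P^\pm_\gamma}$.

**Lemma 3.** *For $f\in L^1$,*
$$[af]\lesssim\|a\|_{\mathcal M}[f],\qquad \|1_{\Omega_J}f\|_1\lesssim J^\sigma[f].$$
*Multiplication by $\mathcal M$ is bounded on $\mathcal F^\pm,K_\gamma,N_\gamma,U_\gamma$ and $P^\pm_\gamma$, uniformly in $\gamma$.*

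*Proof.* Let $f_H$ be a mollification of $f$ at scale $H$. Then
$$\|f-f_H\|_1\lesssim H^\sigma[f],\qquad \|f_H\|_{\mathcal F^\pm}\lesssim\|\nabla f_H\|_1\lesssim H^{\sigma-1}[f].$$
If $h$ is parallel to $L_\pm$ and $|h|=H$, the integral of $|\delta_ha|$ on each line parallel to $h$ is at most $H\|a\|_{\mathcal M}$. Hence $\|(\delta_ha)f\|_1\lesssim H^\sigma\|a\|_{\mathcal M}[f]$. Every $h$ is a sum of two such vectors, which gives the first bound.

For the second, take $H=J$ and apply the first inequality in (2.1) to $f_H$. The last assertion follows from the first bound and the definitions. ∎

**Lemma 4.** *Let $\gamma'\le\gamma$ and $\Lambda=\sqrt{\gamma/\gamma'}$. Then*
$$\|f\|_{N_\gamma}\lesssim\|f\|_{N_{\gamma'}}\le\Lambda^{1+\sigma}\|f\|_{N_\gamma},\qquad \|f\|_{U_{\gamma'}}\le\|f\|_{U_\gamma}\lesssim\Lambda\|f\|_{U_{\gamma'}},$$
*and $\|f\|_{P^\pm_\gamma}\lesssim\|f\|_{P^\pm_{\gamma'}}\le\Lambda^2\|f\|_{P^\pm_\gamma}$.*

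*Proof.* It suffices to show that
$$\Lambda\|f\|_{K_\gamma}\lesssim\|f\|_{K_{\gamma'}}\le\Lambda^{1+\sigma}\|f\|_{K_\gamma}.$$
The second inequality, and the part $J\ge1/\gamma'$ of the first, follow by comparing integrands.

For $1/\gamma\le J\le1/\gamma'$ we have $\sqrt{J/\gamma}\le J$. Lemma 3 therefore gives
$$\|1_{\Omega_J}f\|_{B(\sqrt{J/\gamma})}\lesssim J^\sigma[1_{\Omega_{1/\gamma'}}f]\lesssim(\gamma'J)^\sigma\|f\|_{K_{\gamma'}}.$$
Since $\sigma>1/2$, we have $\int_0^{1/\gamma'}(\gamma J)^{-1/2}(\gamma'J)^\sigma\,dJ/J\lesssim\Lambda^{-1}$. ∎

**Lemma 5.** $\|z^+z^-\|_{N_\gamma}\lesssim\|z^+\|_{P^+_\gamma}\|z^-\|_{P^-_\gamma}$.

*Proof.* Terms with a factor in $\mathcal F^\pm$ lie in $L^1$ by (2.1). The multipliers $a_l$ are removed by Lemma 3, viewing the product of the remaining factors in the projective tensor product. After scaling, it remains to prove $\|z^+z^-\|_{K_1}\lesssim1$ when $\|z^\pm\|_{R_1^\pm}\le1$.

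Fix $\Sigma$ and $J\ge1$. Let $\psi$ be the piecewise linear function of $t+\omega s$ that equals $1$ on $[\tau-J,\tau]$ and $0$ outside $[\tau-J-1,\tau+1]$. It vanishes outside $\Omega'=\Omega_{3J}(\Sigma')$, where $\Sigma'$ has parameter $\tau+1$.

Put $\zeta^\pm=\psi z^\pm$. Either $L_\pm\psi=0$, or the lines parallel to $\Sigma$ occur in the definition of $\mathcal T^\pm$. In both cases $\|(L_\pm\psi)z^\pm\|_{B(1)}\lesssim1$. Thus
$$\|L_\pm\zeta^\pm\|_{B(\sqrt J)}\lesssim J^{\sigma/2}+\|1_{\Omega'}L_\pm z^\pm\|_{B(\sqrt J)}.$$
Apply (2.1) to $\zeta^+\zeta^-$. Apply it also to the two terms of $\delta_h(\zeta^+\zeta^-)$, with the differenced factor in $\mathcal F^\pm$. With Lemma 3 this gives
$$\|1_{\Omega_J}z^+z^-\|_{B(\sqrt J)}\lesssim J^{\sigma/2}+\sum_\pm\|1_{\Omega'}L_\pm z^\pm\|_{B(\sqrt J)}.$$
Integrate against $J^{-3/2}dJ$. ∎

## 3. The telegraph system

For a time interval $I$ and $z^\pm=u\pm b$, put
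$$\|(u,b)\|_{\mathcal S_\gamma(I)}=\|1_Iu\|_{U_\gamma}+\sum_\pm\Big(\|1_Iz^\pm\|_{P^\pm_\gamma}+\|1_IL_\pm z^\pm\|_{N_\gamma}\Big).$$

**Lemma 6.** *Let $I=[t_0,t_1]$, and let the Hilbert-valued pair $(u,b)\in C(I;L^1_s)$ solve*
$$u_t-b_s+\gamma u=f+\gamma q,\qquad b_t-u_s=g,$$
*with $f,q,g\in L^1(I\times\mathbb R)$. Then, uniformly in $I$ and $\gamma$,*
$$\|(u,b)\|_{\mathcal S_\gamma(I)}\lesssim\|(u,b)(t_0)\|_{L^1_s}+\|1_If\|_{N_\gamma}+\|1_Iq\|_{U_\gamma}+\|1_Ig\|_1 .$$

*Proof.* By scaling, take $\gamma=1$. Cut off the sources, and the pieces into which we decompose them, to $I$. Regard the initial data as a source supported on $\{t=t_0\}$, and consider the forward solution on $\mathbb R^2$.

**Step 1: removing $q$.** Write $q=q^++q^-+q^0$ with $q^\pm\in\mathcal F^\pm$ and $q^0\in K_1$. The pair $(u-q^+-q^-,\ b-q^++q^-)$ solves the system with right sides
$$f+q^0-L_+q^+-L_-q^-,\qquad g-L_+q^++L_-q^- .$$
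This subtraction changes $z^\pm$ by $2q^\pm\in\mathcal F^\pm$.

So it suffices to take $q=0$ and treat two cases: $f$ and $g$ are finite measures, or $f\in K_1$ and $g=0$. We may allow finite measures in place of $L^1$ when estimating $L_\pm z^\pm$, because the total is a function in the interior of $I\times\mathbb R$.

**Step 2: the kernel.** The forward fundamental solution of $\partial_t^2+\partial_t-\partial_s^2$ is
$$E=\tfrac12e^{-t/2}I_0(\varrho/2)\,1_{|s|<t},\qquad\varrho=\sqrt{t^2-s^2},$$
where $I_0$ is the modified Bessel function. We have $\int E\,ds=1-e^{-t}$ and
$$u=E_t*f+E_s*g,\qquad z^\pm=L_\mp E*f\pm(L_\mp E+E)*g .$$

Let $\chi_0$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$$E^p=\chi_0(4s/t)(1-\chi_0(t))E,\qquad E^h=E-E^p.$$
The $k$-th derivative of $e^{-\varrho/2}I_0(\varrho/2)$ is $O(\varrho^{-1/2-k})$, and $t-\varrho=s^2/(t+\varrho)$. Hence
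$$|\partial_t^\alpha\partial_s^\beta E^p|\lesssim t^{-(1+2\alpha+\beta)/2}e^{-cs^2/t},\qquad \operatorname{supp}E^p\subset\{t\ge1,\ |s|\le t/2\}.\tag{3.1}$$
On this support $t/2\le t+\omega s\le3t/2$.

The function $E^h$ is $1_{|s|<t}$ times a smooth function whose derivatives are all $O(e^{-ct})$ on the cone. Therefore $E^h$, $L_\pm E^h$ and $L_+L_-E^h$ are finite measures.

We also need an elementary bound. Suppose that $\int(|G|+J^{1/2}|\nabla G|)\,ds\le A$ on every line contained in a strip $\Omega$ of width $J\ge1/2$. Then $1_\Omega G$ has total variation $O(J^{1/2}A)$, and interpolation gives
$$\|1_\Omega G\|_1\le JA,\qquad [1_\Omega G]\lesssim J^{1-\sigma/2}A.\tag{3.2}$$

**Step 3: measure sources.** The contribution of $E^h$ to $L_\pm z^\pm$ is a finite measure. Its contribution to $z^\pm$ is a function, since the full solution and all the other contributions are functions. So that contribution lies in $\mathcal F^\pm$, and the contribution to $u$ lies in $\mathcal F^++\mathcal F^-$.

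For $E^p$, Minkowski's inequality reduces the claim to
$$\nabla E^p,\ \nabla^2E^p\in K_1,\qquad E^p,\ \nabla E^p,\ \nabla^2E^p\in\mathcal T^\pm .$$
These imply $E^p,\nabla E^p\in R^\pm_1$. The $\mathcal T^\pm$ bounds follow directly from (3.1).

Let $G$ be $\nabla E^p$ or $\nabla^2E^p$. We may assume $\tau\ge1/2$. For $1\le J\le\tau/2$, (3.2) gives $\|1_{\Omega_J}G\|_{B(\sqrt J)}\lesssim J\tau^{-1/2}$. For $J>\tau/2$, apply (3.2) to the dyadic strips $\{D/2<t+\omega s<D\}$, $1\le D\le2\tau$, with $A\sim D^{-1/2}$. This gives
$$\|1_{\Omega_J}G\|_{B(\sqrt J)}\lesssim\tau^{1/2}+J^{\sigma/2}\tau^{(1-\sigma)/2}.$$
The integral of these bounds against $J^{-3/2}dJ$ is $O(1)$.

**Step 4: $f\in K_1$, the bound on $u$.** The function $\int E^p_t\,ds$ and its derivative are $O(e^{-ct})$. Subtract from $E_t^p$ this function times a bump in $|s|\le1/2$ of integral one. We obtain that $E_t$ is a finite measure plus a kernel $k$, supported as in (3.1), with
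$$\int k\,ds=0,\qquad |k|+t^{1/2}|\nabla k|\lesssim t^{-3/2}e^{-cs^2/t}.$$
Convolution with a finite measure is bounded on $K_1$.

Write $k=\sum_{D\ge1}k_D$ by a smooth dyadic partition in $t$, with $D/2\le t\le2D$ on the support of $k_D$. On $\Omega_J$ we have $k_D*f=k_D*(1_{\Omega_{4\max(D,J)}}f)$. The cancellation in $s$ gives
$$\|k_D*\phi\|_1+D^{1/2}\|\nabla k_D*\phi\|_1\lesssim D^{\sigma/2}[\phi].$$
Since $\sum_D\min(1,|h|D^{-1/2})D^{\sigma/2}\lesssim|h|^\sigma$, convolution with $\sum_{D\le J}k_D$ is bounded on $B(\sqrt J)$. For $D>J$, use (3.2) with $A\sim D^{-1}\|1_{\Omega_{4D}}f\|_1$. Altogether,
$$\|1_{\Omega_J}(k*f)\|_{B(\sqrt J)}\lesssim\|1_{\Omega_{4J}}f\|_{B(\sqrt J)}+\sum_{D>J}\frac JD\|1_{\Omega_{4D}}f\|_1 .$$
Integrating against $J^{-3/2}dJ$ gives $\|u\|_{K_1}\lesssim\|f\|_{K_1}$. The same bound follows for $L_\pm z^\pm=f-u$.

**Step 5: $f\in K_1$, the traces.** Let $\|f\|_*=\sup_\Sigma\int_1^\infty J^{-3/2}\|1_{\Omega_J}f\|_1\,dJ$. We claim that $\|z^\pm\|_{\mathcal T^\pm}\lesssim\|f\|_*$.

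By (3.1), the integral of $|\nabla E^p*f|$ over $\Sigma$ is at most
$$C\iint_{t+\omega s<\tau}\langle\tau-t-\omega s\rangle^{-1/2}|f|\lesssim\|f\|_*.$$
Both $L_\mp E^h*f$ and its $L_\pm$ derivative have $L^1$ norm $O(\|f\|_*)$ on every strip of width one. Integrating along $L_\pm$ bounds the traces on transversal lines. This proves the claim.

Finally, $\|\delta_hf\|_*\lesssim|h|^\sigma\|f\|_{K_1}$. This is trivial for $|h|\ge1$. For $|h|\le1$ it holds because $\delta_hf=\delta_h(1_{\Omega_{5J}(\Sigma')}f)$ on $\Omega_J(\Sigma)$, where $\Sigma'$ has parameter $\tau+2$. Applying the claim to $f$ and to $\delta_hf$ gives $\|z^\pm\|_{R^\pm_1}\lesssim\|f\|_{K_1}$. ∎

## 4. Dyadic estimates

Assume $\nu>0$ and fix $T<\infty$. Write $y=(s,y')\in\mathbb R\times\mathbb R^{n-1}$. We view functions on $[0,T]\times\mathbb R^n$ as functions of $(t,s)$ with values in $L^2_{y'}$, or in $L^1_{y'}$ or $L^\infty_{y'}$ when stated. They are extended by zero in time after all derivatives have been taken.

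Call a function *regular* if it is smooth and all its derivatives, including the function itself, lie in $\mathcal D:=L^\infty_tL^1_s$. For regular functions cut off to a time interval, the Littlewood–Paley sums and the Riemann sums for convolutions used below converge in $\mathcal F^\pm$ and $L^1$. So Minkowski's inequality is available in $P^\pm_\gamma$, $U_\gamma$ and $N_\gamma$. Bernstein's inequalities in $y'$ follow from the action of constant operators on the values.

Let $\Delta_j$, $j\in\mathbb Z$, be Littlewood–Paley projections on $\mathbb R^n$ to $2^{j-1}\le|\xi|\le2^{j+1}$. Put $S_j=\sum_{i\le j}\Delta_i$ and $\tilde\Delta_j=\sum_{|i-j|\le2}\Delta_i$. Set
$$r=\frac{n-1}2,\qquad\gamma_j=\nu4^j,\qquad\varpi_j=\max(1,2^j)^{m-1-n/2}.$$

Cut $[0,T]$ at the multiples of $(\eta4^j)^{-1}$, and call the resulting family of intervals $\mathcal I_j$. If $\eta=0$, let $\mathcal I_j=\{[0,T]\}$. These partitions are nested. For $Z$ among $N,U,P^\pm,\mathcal M,\mathcal D,L^1,L^1_tL^\infty_s$, where the last four do not depend on $\gamma$, define
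$$\|f\|_{Z[j]}=\sum_{I\in\mathcal I_j}\|1_If\|_{Z_{\gamma_j}},\qquad \|(f_j)\|_{Z^a}=\sum_j\varpi_j2^{ja}\|f_j\|_{Z[j]},\qquad \|f\|_{Z^a}=\|(\Delta_jf)\|_{Z^a}.$$
Define $\mathcal S[j]$ and $\mathcal S^a$ in the same way. For $a>0$ these norms are finite on regular functions.

Lemma 4 and the triangle inequality give two rules:
$$i\le j:\qquad\|f\|_{Z_{\gamma_j}}\lesssim\|f\|_{Z[i]}\ \ (Z\ne U),\qquad\|f\|_{U_{\gamma_j}}\lesssim2^{j-i}\|f\|_{U[i]};\tag{4.1}$$
$$i\ge j-20:\qquad\|f\|_{Z[j]}\lesssim\|f\|_{Z[i]}\ \ (Z=\mathcal M,\mathcal D,U),\qquad\|f\|_{N[j]}\lesssim2^{(1+\sigma)(i-j)}\|f\|_{N[i]}.\tag{4.2}$$
In a product, the sum over $\mathcal I_j$ may be placed on any one factor, with the others measured on all of $[0,T]$. We also have
$$\eta\|f\|_{(L^1)^{a+2}}\le\|f\|_{\mathcal D^a},\qquad \|F\|_{Z^a}\lesssim\|\operatorname{div}F\|_{Z^{a-1}}+\|\operatorname{curl}F\|_{Z^{a-1}}.\tag{4.3}$$

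**Lemma 7.** *Let $\eta\le\kappa\nu$. Suppose regular functions with frequencies in $2^{j-3}\le|\xi|\le2^{j+3}$ satisfy*
$$u_t-b_s-\nu\Delta u=f+\gamma_jq,\qquad b_t-u_s-\eta\Delta b=g.$$
*Then $\|(u,b)\|_{\mathcal S[j]}\lesssim\kappa^{n+1}\mathfrak a$, where*
$$\mathfrak a=\|(u,b)(0)\|_{L^1_s}+\|f\|_{N[j]}+\|q\|_{U[j]}+\|g\|_1 .$$

*Proof.* First replace $-\Delta$ by a constant $\lambda^2\sim4^j$. If $\eta=0$, this case is Lemma 6.

Otherwise, for $I\in\mathcal I_j$ with left endpoint $t_I$, let $\mathfrak a_I$ be the contribution of $I$ to the three source norms. Let $(u_I,b_I)$ solve the system of Lemma 6 on $I$, with $\gamma=\nu\lambda^2$, the given sources and zero data. The difference $(u-u_I,b-b_I)$ solves the resistive system with the single source $-\eta\lambda^2b_I$. Its $L^1$ norm is $O(\mathfrak a_I)$, because $\eta\lambda^2|I|\lesssim1$.

The homogeneous resistive system is
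$$L_\pm z^\pm=-\tfrac{\nu+\eta}2\lambda^2z^\pm-\tfrac{\nu-\eta}2\lambda^2z^\mp .$$
It contracts $e(t)=\sum_\pm\|z^\pm(t)\|_{L^1_s}$ at the rate $\min(\nu,\eta)\lambda^2\ge\eta\lambda^2/\kappa$. Therefore
$$e(t)\le \exp\big(-\eta\lambda^2(t-t_I)/\kappa\big)\,e(t_I)+C\mathfrak a_I\qquad(t\in\bar I).$$
Summing this recursion gives $\sum_I\sup_Ie\lesssim\kappa\mathfrak a$. Now apply Lemma 6 on each $I$, with $g-\eta\lambda^2b$ in place of $g$. This gives $\|(u,b)\|_{\mathcal S[j]}\lesssim\kappa\mathfrak a$.

For the true Laplacian, use a smooth partition of the annulus into $O(\theta^{-n})$ pieces of diameter $\theta2^j$. The kernels of the cutoffs are bounded in $L^1$. On each piece, $-\Delta=\lambda^2+4^j\mu(D)$, where the kernel of $\mu(D)$ has $L^1$ norm $O(\theta)$. Include $-\mu(D)u$ in $q$ and $-\eta4^j\mu(D)b$ in $g$. This adds $O(\theta)\|(u,b)\|_{\mathcal S[j]}$ to $\mathfrak a$ for that piece, which is absorbed when $\theta=c/\kappa$. Sum over the pieces. ∎

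In the next lemma, $f$ and $g$ are regular. Coefficients, and all functions measured in $\mathcal M$, are primitives in $s$, from $-\infty$, of regular functions. Repeated component indices are summed.

**Lemma 8.**

(a) *For $Z=\mathcal M,\mathcal D$, we have $\|af\|_{Z^r}\lesssim\|a\|_{\mathcal M^r}\|f\|_{Z^r}$.*

(b) *If $\operatorname{div}a=0$, then*
$$\|a\cdot\nabla f\|_{N^r}\lesssim\|a\|_{\mathcal M^r}\|f\|_{N^{r+1}},\qquad \|a\cdot\nabla f\|_{U^{r-1}}\lesssim\|a\|_{\mathcal M^r}\|f\|_{U^r},$$
$$\|a\cdot\nabla f\|_{\mathcal D^{r-1}}\lesssim\|\partial_sa\|_{\mathcal D^{r-1}}\|f\|_{\mathcal D^{r+1}}.$$

(c) *If $\Gamma$ is antisymmetric, $\partial_\alpha\Gamma^{\alpha\beta}=0$, and $\Gamma_0$ is a constant antisymmetric matrix, then*
$$\|\Gamma^{\alpha\beta}\partial_\alpha f\,\partial_\beta g\|_{N^r}\lesssim\big(|\Gamma_0|+\|\Gamma-\Gamma_0\|_{\mathcal M^r}\big)\|f\|_{(P^+)^{r+1}}\|g\|_{(P^-)^{r+1}}.$$

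*Proof.* Decompose each nonconstant factor dyadically. Let $k$ be the largest input index and $j\le k+3$ the output index, so that $\varpi_j\lesssim\varpi_k$. It suffices to bound each contribution by $2^{-(k-j)/4}$ times the product of the corresponding summands on the right. Products are estimated by Lemmas 3 and 5. In the last part of (b) we use $\|\Delta_ia\|_{L^\infty_s}\le\|\partial_s\Delta_ia\|_{L^1_s}$ instead.

Suppose $j\ge k-10$. Put the factor of index $k$ in $L^2_{y'}$ and let it carry the sum over time intervals. Put the other factors in $L^\infty_{y'}$. By Bernstein's inequality and (4.1), each of these is bounded by its own summand, with two exceptions:

- $\nabla\Delta_if$ with $f\in U^r$ costs an extra factor $2^i2^{k-i}=2^k$;
- $\Delta_ia$ with $\partial_sa\in\mathcal D^{r-1}$ costs an extra factor $2^i\le2^k$.

In both cases the high-frequency factor has regularity $r$ and the output has regularity $r-1$, which compensates.

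Suppose $j<k-10$. The two largest indices then differ by at most $4$. In (b) and (c), write the term as a divergence, moving a derivative off a factor of index at least $k-4$.

For (a) and the last two estimates in (b), the preceding argument and (4.2) give the factor $2^{-r(k-j)}$. For the two estimates in $N^r$, put the two highest factors in $L^2_{y'}$ and use Bernstein's inequality from $L^1_{y'}$ to $L^2_{y'}$. With (4.2) this gives
$$2^{-(2r+1)(k-j)}\,2^{(1+\sigma)(k-j)}=2^{-(2r-\sigma)(k-j)}.$$
Finally, $2r-\sigma\ge1/4$. ∎

## 5. The a priori estimate

### Field-line coordinates

Consider a regular solution of (1.1) on $[0,T]$ with $|b|\le1/2$. For fixed $t$, let $\Phi_R$ be the flow of $e_1+b(t,\cdot)$, and set
$$X(t,y)=\lim_{R\to\infty}\Phi_R(y-Re_1).$$
Along the flow, $x_1$ increases at rate at least $1/2$. Also $\int\sup_{x'}|\partial^\alpha b|\,dx_1<\infty$ for every space-time derivative. By Gronwall's inequality, these maps and their inverses converge with all derivatives.

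Thus $X(t,\cdot)$ is a volume-preserving diffeomorphism. The displacement $Y=X-y$ is bounded with all its derivatives, and $Y=\int_{-\infty}^sb\circ X$. Composition with $X$ preserves regularity.

For the rest of this section, $u,b,z^\pm$ denote the compositions with $X$. Put $M=I+\nabla Y$ and $A=M^{-1}$. The Eulerian derivatives become
$$\partial_{x_a}=A_{\alpha a}\partial_\alpha=\partial_a+h^a\cdot\nabla,\qquad h=A-I,$$
and $\operatorname{div}h^a=0$ by Piola's identity. Define
$$\chi=\partial_tY-u,\qquad w=-A\chi,\qquad F=\nabla_xp,\qquad v=\nabla_xu.$$
In particular $\nabla u=vM$. The material derivative becomes $\partial_t+w\cdot\nabla$, and the derivative along the magnetic field becomes $\partial_s$. Hence
$$u_t-b_s=\nu\Delta_xu-F-w\cdot\nabla u,\qquad \chi_s=b_t-u_s=\eta\Delta_xb-w\cdot\nabla b,\tag{5.1}$$
$$\partial_sY=b,\qquad L_\pm Y=z^\mp+\chi.\tag{5.2}$$

Differentiate $\chi=-Mw$ in $s$ and compare with (5.1). This gives $\partial_sw=-\eta A\Delta_xb$. The rows of $A$ are Eulerian gradients and $\operatorname{div}_xb=0$, so
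$$\partial_sw_\alpha=-\eta\,\partial_\beta\big(A_{\beta c}A_{\alpha a}(\partial_{x_c}b_a-\partial_{x_a}b_c)\big).\tag{5.3}$$
The bracket is antisymmetric in $\alpha,\beta$, and $w$ vanishes at $s=-\infty$. Therefore $\operatorname{div}w=0$. If $\eta=0$, then $w=\chi=0$.

Set
$$\varepsilon=\varepsilon(T)=\|Y\|_{\mathcal M^{r+1}}+\sum_\pm\|z^\pm\|_{(P^\pm)^{r+1}},\qquad \mathcal B(t)=\sum_j\varpi_j2^{j(r+1)}\|\Delta_j(u,b)(t)\|_{L^1_sL^2_{y'}}.$$

**Proposition 9.** *There is $c_1=c_1(n,m)>0$ such that $\varepsilon\le c_1\kappa^{-n-1}$ implies $\varepsilon\lesssim\kappa^{n+1}\mathcal B(0)$.*

*Proof.* The quantity
$$\mathcal N=\varepsilon+\|v\|_{U^r}+\sum_\pm\|L_\pm z^\pm\|_{N^{r+1}}$$
is finite by regularity. It suffices to prove
$$\mathcal N\lesssim\kappa^{n+1}\big(\mathcal B(0)+\varepsilon\mathcal N\big).\tag{5.4}$$

**Step 1: coefficients and resistive terms.** Since $\det M=1$, the matrix $h$ is a polynomial in $\nabla Y$ without constant term. Lemma 8(a) gives $\|h\|_{\mathcal M^r}\lesssim\varepsilon$.

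We also have $\|(u,b)\|_{\mathcal D^{r+1}}\lesssim\varepsilon$. So (5.3) gives $\|\partial_sw\|_{\mathcal D^{r-1}}\lesssim\eta\varepsilon$. Write
$$\chi_s=\eta\Delta b+\mathcal R,\qquad \mathcal R=\eta\operatorname{div}\big((AA^T-I)\nabla b\big)-w\cdot\nabla b .$$
By Lemma 8 and (4.3),
$$\|\mathcal R\|_{(L^1)^{r+1}}+\|w\cdot\nabla u\|_{(L^1)^{r+1}}\lesssim\varepsilon^2,\tag{5.5}$$
$$\|\chi\|_{(L^1_tL^\infty_s)^{r+1}}\le\|\chi_s\|_{(L^1)^{r+1}}\lesssim\|b\|_{\mathcal D^{r+1}}+\varepsilon^2.\tag{5.6}$$
By (5.2), for every time interval $I$,
$$\|1_I\Delta_jY\|_{\mathcal M}\lesssim\sum_\pm\|1_I\Delta_jz^\pm\|_{\mathcal T^\pm}+\|1_I\Delta_j\chi\|_{L^1_tL^\infty_s}.$$
Hence
$$\|Y\|_{\mathcal M^{r+1}}\lesssim\sum_\pm\|z^\pm\|_{(P^\pm)^{r+1}}+\varepsilon^2.\tag{5.7}$$

**Step 2: the pressure.** We have $\operatorname{curl}_xF=0$. Since $\operatorname{div}_xz^\pm=0$,
$$-\operatorname{div}_xF=\partial_{x_a}z^+_c\,\partial_{x_c}z^-_a=(A_{\alpha a}A_{\beta c}-A_{\beta a}A_{\alpha c})\,\partial_\alpha z_c^+\,\partial_\beta z_a^- .$$
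The coefficient is antisymmetric in $\alpha,\beta$. Its divergence in $\alpha$ is $\partial_{x_a}A_{\beta c}-\partial_{x_c}A_{\beta a}=0$. Lemma 8(c) therefore gives $\|\operatorname{div}_xF\|_{N^r}\lesssim\varepsilon^2$.

The flat divergence and curl of $F$ differ from the Eulerian ones by terms $h^a\cdot\nabla F$. By (4.3) and Lemma 8(b), $\|F\|_{N^{r+1}}\lesssim\varepsilon^2+\varepsilon\|F\|_{N^{r+1}}$. Thus
$$\|F\|_{N^{r+1}}\lesssim\varepsilon^2.\tag{5.8}$$

**Step 3: the good unknown.** Define
$$C_j=(I+\nabla S_jY)^{-1},\qquad W_j=C_j\Delta_jY,$$
$$\Theta_jf=C_j\big(\Delta_jf-(\nabla S_jf)W_j\big),\qquad\mathcal E_j=\Theta_j-\Delta_j .$$
By a Neumann series, $C_j-I$ is $O(\varepsilon)$ in $\mathcal M$ with values in $L^\infty_{y'}$. Consequently $\|(W_j)\|_{\mathcal M^{r+1}}\lesssim\varepsilon$.

For $Z\neq U$, (4.1) bounds $\nabla S_jf$ in $Z_{\gamma_j}$, with values in $L^\infty_{y'}$, by $\|f\|_{Z^{r+1}}$. Therefore
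$$\|(\mathcal E_jf)\|_{Z^{r+1}}\lesssim\varepsilon\|f\|_{Z^{r+1}}\qquad(Z\ne U).\tag{5.9}$$

For $\partial\in\{\partial_t,\partial_s\}$, direct differentiation gives
$$\partial W_j=\Theta_j\partial Y,\qquad\partial(\Theta_jf)=\Theta_j\partial f+\mathcal Q_j(\partial Y,f),\tag{5.10}$$
where
$$\mathcal Q_j(f,g)=-C_j\big((\nabla S_jf)\Theta_jg+(\nabla S_jg)\Theta_jf\big).$$
Lemma 5 and (5.9) give $\|(\mathcal Q_j(z^+,z^-))\|_{N^{r+1}}\lesssim\varepsilon^2$. Hölder's inequality, (5.6) and (5.9) give $\|(\mathcal Q_j(\chi,z^\pm))\|_{(L^1)^{r+1}}\lesssim\varepsilon^2$. By (5.2) and (5.10),
$$L_\pm\mathcal E_jz^\pm=\mathcal E_jL_\pm z^\pm+\mathcal Q_j(z^\mp+\chi,z^\pm).$$
It follows that
$$\|(L_\pm\mathcal E_jz^\pm)\|_{N^{r+1}}\lesssim\varepsilon\mathcal N.\tag{5.11}$$

**Step 4: the cancellation in $U$.** Let $G_j=\Delta^{-1}\Delta_j\operatorname{div}$, acting on matrices row by row. Then $G_j(vM)=\Delta_ju$ and $G_jM=\Delta_jY$. So
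$$\Theta_ju=\mathcal L_jv,\qquad\text{where}\quad\mathcal L_jv:=C_j\big(G_j(vM)-S_j(vM)W_j\big).$$
We claim that $e_j:=\Theta_ju-G_jv$ satisfies
$$\|(e_j)\|_{U^{r+1}}\lesssim\varepsilon\|v\|_{U^r}.\tag{5.12}$$
Write $v=\sum v_i$ with $v_i=\Delta_iv$, and put $\beta_i=2^{ir}\|v_i\|_{U[i]}$.

For $i>j-10$, we have
$$(\mathcal L_j-G_j)v_i=(C_j-I)G_jv_i+C_jG_j(v_i\nabla Y)-C_jS_j(v_iM)W_j .$$
By (4.2), its $U[j]$ norm is at most
$$C\varepsilon2^{-j}2^{-ir}\beta_i+C\beta_i\|W_j\|_{\mathcal M[j]}.$$

For $i\le j-10$, we have $G_jv_i=0$. The identity $(S_jM)W_j=G_jM$ gives
$$\mathcal L_jv_i=C_j\big([G_j,v_i]M-([S_j,v_i]M)W_j\big).$$
In the first commutator, $M$ may be replaced by $\tilde\Delta_j\nabla Y$. Each commutator has the form
$$\int\phi(k)\big(v_i(y-k)-v_i(y)\big)M(y-k)\,dk,$$
where $\phi$ is the kernel of $G_j$ or $S_j$. By the mean value formula and (4.1), the difference of $v_i$ has norm
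$$O(|k|2^i\cdot2^{j-i}\beta_i)=O(2^j|k|\beta_i)$$
in $U_{\gamma_j}$ with values in $L^\infty_{y'}$. The commutator gain thus cancels the loss in (4.1), and
$$\|\mathcal L_jv_i\|_{U[j]}\lesssim\beta_i\big(\|\tilde\Delta_jY\|_{\mathcal M[j]}+\|W_j\|_{\mathcal M[j]}\big).$$
Multiplying both bounds by $\varpi_j2^{j(r+1)}$ and summing in $i$ and $j$ proves (5.12).

**Step 5: closing the estimate.** Put $u^j=\tilde\Delta_j\Theta_ju$ and $b^j=\tilde\Delta_j\Theta_jb$. Then
$$u^j\pm b^j=\Delta_jz^\pm+\tilde\Delta_j\mathcal E_jz^\pm,\qquad \Delta u^j=\Delta_j\operatorname{div}v+\Delta\tilde\Delta_je_j.\tag{5.13}$$
We use three identities, the last of which follows from (5.10):
$$2(u_t-b_s)=L_+z^++L_-z^-,\qquad \Delta_xu=\operatorname{div}v+h^a\cdot\nabla v_{\cdot a},$$
$$\partial_t\Theta_jb-\partial_s\Theta_ju=\partial_s\Theta_j\chi.$$
Together with (5.1), they show that $(u^j,b^j)$ solves the system of Lemma 7 with
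$$
\begin{aligned}
f_j&=-\Delta_j(F+w\cdot\nabla u)+\tfrac12\tilde\Delta_j\sum_\pm L_\pm\mathcal E_jz^\pm,\\
q_j&=4^{-j}\big(\Delta_j(h^a\cdot\nabla v_{\cdot a})-\Delta\tilde\Delta_je_j\big),\\
g_j&=\Delta_j\mathcal R-\eta\Delta\tilde\Delta_j\mathcal E_jb+\tilde\Delta_j\big(\mathcal E_j\chi_s+\mathcal Q_j(b,\chi)\big).
\end{aligned}
$$
The sources and data are bounded as follows.

- By (5.5), (5.8) and (5.11), $\|(f_j)\|_{N^{r+1}}\lesssim\varepsilon\mathcal N$.
- By Lemma 8(b) and (5.12), $\|(q_j)\|_{U^{r+1}}\lesssim\varepsilon\mathcal N$.
- By (4.3), (5.5), (5.6) and Step 3, $\|(g_j)\|_{(L^1)^{r+1}}\lesssim\varepsilon^2$.
- By (5.9) with $Z=\mathcal D$, the initial values contribute $O(\mathcal B(0)+\varepsilon^2)$.

Lemma 7 now yields
$$\mathfrak S:=\|(u^j,b^j)\|_{\mathcal S^{r+1}}\lesssim\kappa^{n+1}\big(\mathcal B(0)+\varepsilon\mathcal N\big).$$

It remains to recover $\mathcal N$ from $\mathfrak S$. The first identity in (5.13), with (5.7), (5.9) and (5.11), bounds every term of $\mathcal N$ except $\|v\|_{U^r}$ by $C(\mathfrak S+\varepsilon\mathcal N)$. The second identity and (5.12) give the same bound for $\|\operatorname{div}v\|_{U^{r-1}}$. Since $\operatorname{curl}_xv=0$, Lemma 8(b) gives $\|\operatorname{curl}v\|_{U^{r-1}}\lesssim\varepsilon\mathcal N$.

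By (4.3), $\mathcal N\lesssim\mathfrak S+\varepsilon\mathcal N$. This proves (5.4). ∎

## 6. Proofs of the main results

### Proof of Theorem 1

We use the classical local theory. For $\nu,\eta\ge0$ and integers $k>n/2+1$, (1.1) is locally well posed in $H^k$. Solutions satisfy
$$\|(u,b)(t)\|_{H^k}\le\|(u_0,b_0)\|_{H^k}\exp\Big(C_k\int_0^t\|\nabla(u,b)\|_{L^\infty}\Big)\tag{6.1}$$
uniformly in $\nu,\eta$, and they continue while the integral is finite.

In Steps 1–4 we assume that $\nu>0$ and that the data are Schwartz.

**Step 1: regularity.** The local solution lies in every $H^k$. The weights $\min(\langle x\rangle,R)^{3/2}$ belong uniformly to the Muckenhoupt class $A_2(\mathbb R^n)$, so the Leray projection is bounded on the corresponding weighted $L^2$ spaces.

In a weighted $H^k$ energy estimate, each quadratic term has a factor of order at most $k$, which carries the weight. The other factor is bounded. Gronwall's inequality and the equations then give $\langle x\rangle^{3/4}\partial_{t,x}^\alpha(u,b)\in L^\infty_tL^2_x$ on compact subintervals of the lifespan. So the solution is regular there.

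**Step 2: the data.** At $t=0$, let
$$a(R)=\int_{-\infty}^R\|(u_0,b_0)\circ X\|_{H^m(\Pi_\rho)}\,d\rho .$$
Minkowski's inequality gives $\|Y\|_{H^m(\Pi_R)}\le a(R)$.

Suppose $\|Y\|_{H^m(\Pi_\rho)}\le1$. Since $X$ preserves volume and $m>n/2+1$, the chain rule and Sobolev's inequalities give
$$\|f\circ X\|_{H^m(\Pi_\rho)}\lesssim\|f\|_{H^m(\{|x_1-\rho|<C\})}.$$
Thus $a(R)\le1$ implies $a(R)\le C\delta$. Since $a$ is continuous and $a(-\infty)=0$, we obtain $a(\infty)\lesssim\delta$.

Now $\|\Delta_jf\|_{L^1_sL^2_{y'}}\lesssim\min(1,2^{-jm})\|f\|_{\mathcal H^m}$, and $\varpi_j2^{j(r+1)}=2^{j(m-1/2)}$ for $j\ge0$. Hence $\mathcal B(0)\lesssim\delta$.

**Step 3: the bootstrap.** Let $[0,T_1]$ be a compact interval of existence on which $|b|\le1/2$, and set $\varepsilon(0)=0$. For $T\le T'\le T_1$,
$$\varepsilon(T')\le\varepsilon(T)+C\mathcal B(T)+C_*(T'-T),\tag{6.2}$$
where $C_*$ may depend on the solution, $\eta$ and $T_1$.

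To see this, note that at most $2+\eta4^j(T'-T)$ intervals of $\mathcal I_j$ meet $(T,T')$. On each intersection, the $\mathcal F^\pm$ norm of $\Delta_jz^\pm$ and the $\mathcal M$ norm of $\Delta_jY$ are at most
$$C\|\Delta_j(u,b)(T)\|_{L^1_s}+O\big((T'-T)\langle2^j\rangle^{-l}\big)$$
for every $l$, by regularity. Summing gives (6.2).

For $T>0$ we have $\mathcal B(T)\lesssim\varepsilon(T)$. If $c$ is small, the assumption $\delta\le c\kappa^{-2n-2}$ makes $\kappa^{n+1}\delta$ much smaller than $c_1\kappa^{-n-1}$. We can therefore alternate (6.2) and Proposition 9, in time steps of a fixed small length. This gives
$$\varepsilon(T)\lesssim\kappa^{n+1}\delta\qquad(T\le T_1).$$

**Step 4: Eulerian bounds.** Since $\varpi_j\ge\max(1,2^j)$, Bernstein's inequality gives $\|(u,b)\|_{W^{1,\infty}}\lesssim\varepsilon$ in both coordinate systems. In particular $|b|\le1/4$, which improves the assumption on $b$. By continuity and (6.1), the solution is global.

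The energy inequality bounds the $L^2$ norm by $C\delta$. For the top derivative, put $l=m-2$. Then $\nabla_x^{m-1}z^\pm$ is a sum of bounded functions times
$$\nabla^{a_0+1}z^\pm\prod_{i\ge1}\nabla^{a_i}h,\qquad\sum_{i\ge0}a_i=l.$$
For $0\le a\le l$, the number $a+r(1-a/l)$ lies in $[r,l]$. Bernstein's inequality therefore gives
$$\|\nabla^ah\|_{L^\infty_sL^{2l/a}_{y'}}+\|\nabla^{a+1}z^\pm\|_{L^2_sL^{2l/a}_{y'}}\lesssim\varepsilon .$$
Hölder's inequality and $\det M=1$ yield $\|\nabla_x^{m-1}z^\pm\|_{L^2_x}\lesssim\varepsilon$. This proves (1.2).

**Step 5: general data and $\nu=0$.** Divergence-free Schwartz fields are dense among divergence-free fields in $\mathcal H^m$. Indeed, $C_c^\infty$ is dense and $\sum_{|j|\le l}\Delta_j\to I$ strongly. Moreover, the Leray projection composed with $\sum_{|j|\le l}\Delta_j$ has a Schwartz kernel.

Approximate the data by such fields, decreasing $c$ if necessary. If $\nu=0$, also approximate it by positive viscosities. By (1.2) and (6.1), the approximate solutions are bounded in $H^m$ on bounded time intervals. By the energy estimate for differences, they are Cauchy in $C_tL^2$ there.

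The limit solves (1.1) and satisfies (1.2). It agrees with the local $H^m$ solution by uniqueness, so that solution is global. ∎

### Proof of Proposition 2

Choi and Jeong [5] constructed a planar Euler flow whose initial vorticity is smooth, compactly supported and odd in $x_2$, and whose vorticity gradient is unbounded in $L^\infty$ as $t\to\infty$.

The vorticity has mean zero. So the initial velocity $u_0$ and its derivatives are $O(\langle x\rangle^{-2})$, and $u_0\in\mathcal H^m$. Multiplying $u_0$ by a small positive constant only rescales time and amplitude, so we may take $\|u_0\|_{\mathcal H^m}$ as small as we like.

Suppose Theorem 1 held without the powers of $\kappa$. Solve (1.1) with data $(u_0,0)$ and $\nu=1/\eta$, and let $\eta\to\infty$. The solutions are uniformly bounded in $L^\infty(0,\infty;H^4)$.

The energy inequality gives $\|\nabla b\|_{L^2_{t,x}}\lesssim\eta^{-1/2}$. Hence $(e_1+b)\cdot\nabla b\to0$ in $L^2_{t,x}$. By local compactness, a subsequence of the velocities converges to an Euler solution in $L^\infty(0,\infty;H^4)$ with data $u_0$.

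By uniqueness this is the flow above. Since $H^4(\mathbb R^2)\subset W^{2,\infty}$, its vorticity gradient is bounded, a contradiction. ∎
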